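# The 24-cell is not universally optimal: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Conway, Elkies and Kumar showed, by a computer calculation, that the $D_4$ root system is not universally optimal. We give a one-page proof that needs no computer. We cut the root system into four pieces and reassemble them. Replacing the potential by its even part then reduces the energy comparison to a sum of six rational numbers. An appendix proves, also without a computer, their determination of the exponents $k$ for which their family of codes beats $D_4$.

## 1. Introduction

For a finite set $X\subset S^3$ and a function $f\colon[-1,1)\to\mathbb R$, put
$$E_f(X)=\sum_{\{x,y\}}f(\langle x,y\rangle),$$
where the sum is over unordered pairs of distinct points of $X$. This is half the energy used in [1]. A smooth $f$ is *absolutely monotonic* if it and all its derivatives are nonnegative. Following Cohn and Kumar [2], $X$ is *universally optimal* if, for every such $f$, it minimizes $E_f$ among subsets of $S^3$ of the same size.

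Let $D=\{(\pm e_i\pm e_j)/\sqrt2: 1\le i<j\le4\}$ be the $D_4$ root system, the vertex set of the regular 24-cell. Identify $\mathbb R^4$ with $\mathbb C^2$, let $T=\{z\in\mathbb C:z^3=1\}$, and set
$$a=\sqrt{1/3},\qquad b=\sqrt{2/3},$$
$$C=(T\times\{0\})\ \cup\ (\{0\}\times T)\ \cup\ \bigl(aT\times(-bT)\bigr)\ \cup\ \bigl((-bT)\times aT\bigr).$$
The set $C$ consists of $3+3+9+9=24$ distinct unit vectors, forming two *triangles* and two *grids*.

**Theorem 1.** *For the absolutely monotonic function $f(t)=(1+t)^{10}$ we have $E_f(C)<E_f(D)-1$. Hence the $D_4$ root system is not universally optimal.*

### Previous results

The failure of universal optimality is the main theorem of Cohn, Conway, Elkies and Kumar [1]. They found a one-parameter family of codes $C_\theta$ by numerical simulation, wrote its energy as a sum of eleven terms, and minimized that sum by computer. For the potential $(1+t)^8$ and $\theta=2.529367746\ldots$ they obtained $5064.9533\ldots$, against $5065.5$ for $D$ (in their normalization).

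De Laat, Leijenhorst and de Muinck Keizer [3], and by another route Cheng and Yu [4], have since shown that no 24-point code in $S^3$ is universally optimal. Both deductions use the theorem of [1] as an input. I know of no other proof of that theorem.

### What is new

The code $C$ belongs to the family found in [1], and the count of inner products below is a special case of the count there. What is new is the energy comparison, which rests on two observations.

1. **No optimization is needed.** One can use the member of the family whose pieces are congruent to pieces of $D$. Indeed, in the coordinates of [1, §4], $D$ is the union of the triangles $\pm(T\times\{0\})$ and the grids $\pm i(aT\times bT)$. Reassembling them as $C$ creates only three new positive inner products.
2. **No irrational number has to be evaluated.** The positive inner products of $C$ have squares $\frac{12}{36},\frac{9}{36},\frac{8}{36},\frac{6}{36}$. Replacing $f(t)$ by $f(t)+f(-t)$ removes the square roots and absorbs three of the five negative inner products. The near-cancellation between the two energies then takes place exactly, in integers.

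Section 2 is the complete proof and uses no outside result. The appendix concerns a refinement and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Put $g(t)=f(t)+f(-t)$. Each point of $D$ has inner products $\frac12,0,-\frac12,-1$ with $8,6,8,1$ other points, respectively. Since $f(0)=1$ and $f(-1)=0$,
$$E_f(D)=96\,g(\tfrac12)+72.$$

**Step 1: the inner products of $C$.** For real $p,q$, a point of $pT$ has inner products $pq,-\frac{pq}2,-\frac{pq}2$ with the points of $qT$. Adding the contributions of the two complex coordinates gives the following list of all $276$ pairs.

| Pairs | Inner products (multiplicities) |
|---|---|
| within a triangle | $-\frac12$ (6) |
| within a grid | $\frac12$ (18), $\ 0$ (18), $\ -\frac12$ (36) |
| between the triangles | $0$ (9) |
| between a triangle and a grid | $a$ (18), $\ \frac b2$ (36), $\ -\frac a2$ (36), $\ -b$ (18) |
| between the grids | $ab$ (36), $\ -\frac{ab}2$ (36), $\ -2ab$ (9) |

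**Step 2: passing to the even part.** Replace $f$ by $g$ at every positive inner product. The $90$ pairs at $\frac12$, $ab$ and $\frac b2$ each gain at least $f(-\frac12)$, because these inner products are at most $\frac12$. That gain covers the entire contribution of the $69$ pairs at $-\frac12$, $-b$ and $-2ab$, each of which contributes at most $f(-\frac12)$.

The $27$ orthogonal pairs contribute $27$. The remaining $72$ pairs have inner product at most $-\frac{ab}{2}=-\frac1{\sqrt{18}}<-\frac15$. Each contributes less than $(4/5)^{10}=(1024/3125)^2<\frac19$. Therefore
$$E_f(C)<18g(a)+36g(ab)+36g(\tfrac b2)+18g(\tfrac12)+27+8.$$
Subtracting $E_f(D)$ gives
$$E_f(C)-E_f(D)<12S-37,\qquad\text{where } S=\tfrac12\Bigl[3g(a)+6g(ab)+6g(\tfrac b2)-13g(\tfrac12)\Bigr].$$

**Step 3: $S<3$.** By the binomial theorem,
$$\tfrac12g(t)=1+45t^2+210t^4+210t^6+45t^8+t^{10}.$$
The squares of $a,ab,\frac b2,\frac12$ are $\frac{12}{36},\frac8{36},\frac6{36},\frac9{36}$. For $j=0,\dots,5$, the integers
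$$N_j=3\cdot12^j+6\cdot8^j+6\cdot6^j-13\cdot9^j$$
are $2,\ 3,\ -21,\ 75,\ 9267,\ 222123$. Hence
$$
\begin{aligned}
S&=2+\frac{45\cdot3}{36}-\frac{210\cdot21}{36^2}+\frac{210\cdot75}{36^3}+\frac{45\cdot9267}{36^4}+\frac{222123}{36^5}\\[2pt]
&<2+3.75-3.40+0.34+0.25+0.01<3 .
\end{aligned}
$$
Thus $E_f(C)-E_f(D)<36-37=-1$. ∎

## Appendix. The exact range of exponents

For $s^2+c^2=1$ with $sc\neq0$ and $s\ne c$, let
$$C(s,c)=(T\times\{0\})\cup(\{0\}\times T)\cup(sT\times cT)\cup(cT\times sT).$$
This is the code $C_\theta$ of [1], with $(s,c)=(\sin\theta,\cos\theta)$. In particular $C=C(a,-b)$.

**Proposition 2** ([1, Proposition 3.1]). *Let $f(t)=(1+t)^k$ with $k\ge0$ an integer. Some $C(s,c)$ has smaller energy than $D$ if and only if $8\le k\le13$.*

The proof in [1] uses an estimate for $k\ge75$, and applies Sturm's theorem by computer to a separate polynomial for each smaller $k$. The proof below takes more space to write down, but it can be checked by hand and treats all $k\ge14$ together.

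The case $k=0$ is trivial, so let $k\ge1$. Counting as in Step 1 gives
$$
\begin{aligned}
\Delta_k:=\frac{E_f(C(s,c))-E_f(D)}{18}={}&f(s)+f(c)+f(1-\tfrac32s^2)+f(1-\tfrac32c^2)+\tfrac12f(2sc)\\
&+2\bigl[f(-\tfrac s2)+f(-\tfrac c2)+f(\tfrac{sc}2)+f(-sc)\bigr]-K_k,
\end{aligned}\tag{1}
$$
where $K_k=\frac{16}3(\frac32)^k+\frac72+3\cdot2^{-k}$. We single out four of the terms by putting
$$H_k=x_1^k+x_2^k+2x_3^k+2x_4^k,\qquad (x_1,x_2,x_3,x_4)=\bigl(1+s,\ 2-\tfrac32s^2,\ 1-sc,\ 1-\tfrac c2\bigr).$$

### A.1. The exponents $8\le k\le13$

For $k=8,9,11$ we use $C$ again. Put $S_k=\sum_j\binom k{2j}N_j/36^j$. The calculation of Section 2 gives
$$E_f(C)-E_f(D)=12S_k-45+36\bigl[f(-\tfrac a2)+f(-\tfrac{ab}2)\bigr]-R_k,$$
where
$$R_k=18f(-a)+36f(-ab)+36f(-\tfrac b2)-24f(-\tfrac12)-18f(-b)-9f(-2ab)\ge0$$
is the surplus discarded in Step 2. The bracket decreases with $k$, and at $k=8$ it is less than $0.0656+0.1165$. So the energy difference is less than $12S_k-38.44-R_k$. This is negative, because $S_9,S_{11}<3.15$, while $S_8<3.25$ and
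$$R_8>36(0.006+0.015)-24/2^8-27/5^8>0.6.$$

For $k=12,13$ take $(s,c)=(\sqrt8/5,-\sqrt{17}/5)$. The $x_i$ are at most $1.5657$, $1.52$, $1.4665$, $1.4124$, respectively. Among the terms of (1) outside $H_k$ and $K_k$, we have $f(1-\frac32c^2)<1$, and the rest total less than $5.5\,(4/5)^{12}<\frac12$. Thus $\Delta_k<H_k-2-\frac{16}3(\frac32)^k$, which gives
$$\Delta_{12}<217.1+152.1+2(99+63.1)-693.9<0,$$
$$\Delta_{13}<339.8+231.2+2(145.1+89.1)-1039.9<0.$$

### A.2. The exponents $k\le7$

We use the standard harmonic expansion (see [5]). Let $U_j(\cos\phi)=\sin((j+1)\phi)/\sin\phi$, and let $M_j(X)=\sum_{x,y\in X}U_j(\langle x,y\rangle)$, with the diagonal included. Expanding $(2+2\cos\phi)^k=(e^{i\phi/2}+e^{-i\phi/2})^{2k}$ gives
$$36\cdot2^k\Delta_k=\sum_{j=1}^k\left[\binom{2k}{k-j}-\binom{2k}{k-j-2}\right]\bigl(M_j(C(s,c))-M_j(D)\bigr).\tag{2}$$
Substitution shows that $M_j(D)=0$ for $1\le j\le7$, except that $M_6(D)=36\cdot16$.

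For $C(s,c)$, put $r=-(s+c)$ and $v=9s^2c^2$. Then $M_1=M_2=0$ and
$$(M_3,\dots,M_7)=36\,\bigl(A^2,\ 4(2-v)^2,\ B^2,\ W,\ G^2\bigr),$$
where
$$A=1-\tfrac92r+\tfrac32r^3,\qquad B=1-\tfrac34r-6r^3+\tfrac{15}4r^5,$$
$$W=(4-v)^2+\tfrac{80}{81}v^3,\qquad G=1+\tfrac38(33r-107r^3+87r^5-21r^7).$$

These polynomial identities can be checked by substituting the inner products. For a quicker derivation, identify $S^3$ with $SU(2)$. Then $M_j(X)$ is the squared Hilbert–Schmidt norm of $\sum_{x\in X}\operatorname{Sym}^j(x)$. Up to sign, conjugation of coordinates and exchange of coordinates, the matrix entries that survive summation over $C(s,c)$ are as follows.

| $j$ | Entry | Number of entries | Sum over $C(s,c)$ |
|---|---|---|---|
| 3 | $z_1^3$ | 4 | $3A$ |
| 4 | $1-6\lvert z_1z_2\rvert^2$ | 1 | $12(2-v)$ |
| 5 | $z_1^3(5\lvert z_1\rvert^2-4)$ | 4 | $3B$ |
| 6 | $z_1^6$ | 4 | $3(4-v)$ |
| 6 | $\sqrt{20}\,z_1^3z_2^3$ | 4 | $18\sqrt{20}\,s^3c^3$ |
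| 7 | $z_1^3(21\lvert z_1\rvert^4-30\lvert z_1\rvert^2+10)$ | 4 | $3G$ |

By (2), $\Delta_k\ge0$ for $k\le5$. Next, $v^3\ge8+12(v-2)$ gives
$$100(2-v)^2+W\ge101(v-2)^2+\tfrac{212}{27}(v-2)+\tfrac{964}{81}>11.74 .$$
For $j=3,\dots,k$, the coefficients in (2) are $208,65,12,1$ when $k=6$, and $910,350,90,14,1$ when $k=7$. It therefore suffices to prove
$$208A^2+12B^2>4.26\qquad\text{and}\qquad Q:=65A^2+\tfrac{45}7B^2+\tfrac1{14}G^2>4.26 .$$

We have $A\ge1$ on $[-\sqrt2,0]$ and, by convexity, $A<-0.3$ on $[0.3,\sqrt2]$. Both inequalities follow on these intervals.

Now let $0\le r\le0.3$. Then $B>0.6$, which gives the first inequality. For the second, the tangent lines to the squares at $B=0.7$ and $G=3.5$ give
$$Q\ge65A^2+9B+\tfrac12G-4.025\ge65A^2+5.475-0.6r-75r^3 .$$
This exceeds $4.26$ for $r\le0.24$. On $[0.24,0.3]$, use $65A^2\ge-4A-\frac4{65}$ to get $Q\ge1.4+17.4r-81r^3$. This lower bound is concave and exceeds $4.4$ at both endpoints.

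### A.3. The exponents $k\ge14$

**Reduction to an interval.** By symmetry assume $|s|\le|c|$. We have $K_k<5.4\,(\frac32)^k$.

If $c>0$ or $s^2\le\frac15$, then (1) contains a term at least $1.7^k$. This exceeds $K_k$, since $(17/15)^{14}>5.7$. Otherwise, if $s<0$, then $\frac12f(2sc)\ge\frac12(1.8)^k>K_k$. So we may assume
$$s\in I=[1/\sqrt5,\,1/\sqrt2],\qquad c=-w,\qquad w=\sqrt{1-s^2}.$$

**A convexity estimate.** On $I$, each $x_i$ is a concave function of $s$. Also $x_3$ and $x_4$ lie in $[1.35,x_1]$, and $x_2\ge1.25$. Put $e_i=13(x_i')^2+x_ix_i''$. Then
$$e_1=13,\qquad e_2=117s^2-3x_2>18,$$
$$e_3\ge-\frac32\cdot\frac{s(3-2s^2)}{w^3}\ge-6,\qquad 2e_4+1=\frac{w(1+11s^2)-2}{2w^3}>0.$$

Let $F$ be either $x^{14}$ or $\psi(x)=x^{14}(x-\frac32)$. In the second case restrict to $s\le0.6$, so that $x_2\ge1.46$. In both cases $13F'(x)\le xF''(x)$, and $F''$ is nonnegative and increasing on an interval containing all the $x_i$. Hence $(F\circ x_i)''\ge e_iF''(x_i)/13$, and
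$$
\begin{aligned}
\frac{d^2}{ds^2}\bigl[F(x_1)+F(x_2)+2F(x_3)+2F(x_4)\bigr]
&\ge\frac{13F''(x_1)+18F''(x_2)-12F''(x_3)-F''(x_4)}{13}\\
&\ge\tfrac{18}{13}F''(x_2).
\end{aligned}
$$
Writing $J=H_{15}-\frac32H_{14}$, we obtain
$$H_{14}''>3600\ \text{ on } I,\qquad J''>4000\ \text{ on }[1/\sqrt5,\,0.6].\tag{3}$$

**One evaluation.** Let $(m_1,\dots,m_4)=(1,1,2,2)$. At $s_0=0.564$ we have the following values, correct to within one unit in the last place.

| $i$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $x_i$ | $1.564000$ | $1.522856$ | $1.465737$ | $1.412887$ |
| $m_ix_i^{14}$ | $523.980$ | $360.764$ | $422.488$ | $252.660$ |
| $m_ix_i^{13}x_i'$ | $335.025$ | $-400.835$ | $126.990$ | $-61.068$ |

Since $\psi'(x)=15x^{13}(x-1.4)$, these give
$$H_{14}(s_0)>1559.88,\quad 0<H_{14}'(s_0)<2,\quad J(s_0)>5.2,\quad 0<J'(s_0)<200 .$$
We combine these with (3), using the fact that $h''\ge m>0$ on an interval containing $s_0$ implies $h\ge h(s_0)-h'(s_0)^2/(2m)$ there.

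**The case $k=14$.** Bernoulli's inequality gives $f(1-\frac32c^2)\ge21s^2-6$. Taking $h=H_{14}+21s^2-6$, we find
$$\Delta_{14}+K_{14}\ge h>1560.56-\frac{26^2}{7200}>1560.46>K_{14}.$$

**The case $k\ge15$.** For $s\le0.6$ we have $J>5.2-200^2/8000>0$. The function $\psi$ has its minimum at $1.4$ and increases afterwards, so for $s\ge0.6$,
$$J\ge\psi(1.6)+5\psi(1.4)=0.1\,(1.6^{14}-5\cdot1.4^{14})>0 .$$
Thus, for every $s\in I$, the convex function $k\mapsto(\frac23)^kH_k$ is larger at $15$ than at $14$. It therefore increases along the integers $k\ge14$. Moreover $H_{14}>1559.87$ on $I$, while $\frac{16}3(\frac32)^{14}<1556.96$. For $k\ge15$ it follows that
$$H_k-\tfrac{16}3(\tfrac32)^k>2.9\,(\tfrac32)^{k-14}>4>\tfrac72+3\cdot2^{-k}.$$
Hence $\Delta_k\ge H_k-K_k>0$, which completes the proof of Proposition 2. ∎
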